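\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,parskip,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\trel}{t_{\rm rel}}
\newcommand{\tcons}{\tau_{\rm cons}}
\newcommand{\pp}{\pi^{\otimes 2}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\begin{center}
{\LARGE Sharp Consensus Times for Discursive Voter Models\\[0.4em]
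on the Supercritical Scale-Free Network}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the exact order of the expected consensus time of the discursive voter model on the Norros--Reittu scale-free network, for every supercritical edge density, every degree exponent $\tau=1+1/\gamma>2$ and every temperature $\theta\in\mathbb R$. There are four phases, of orders $N$, $N/\log N$, $N^{2-\gamma\theta}$ and $\log^3N$. In the first three we also find the leading constant and show that the rescaled consensus time converges to the absorption time of the Wright--Fisher diffusion.

This proves two conjectures of Fernley, who found the orders up to polylogarithmic factors for $\theta\le2$, with a lower bound on the edge density in the sublinear phase. For $\theta>2$ the mean-field prediction can fail: whenever the degrees have finite variance, the consensus time is linear at all temperatures. The proofs treat a pair of dual walkers as an electrical network, and rest on an isoperimetric inequality valid throughout the supercritical regime.
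\end{abstract}

\section{Introduction}

In a voter model each vertex of a graph repeatedly adopts the opinion of a neighbour. In the \emph{discursive} version, vertices start conversations at a rate which is a power of their degree, and either participant is equally likely to be persuaded. On a scale-free network this power decides whether agreement is brought about by typical vertices or by a few hubs.

\begin{definition}[Discursive voter model]
Let $\theta\in\mathbb R$ and take a finite graph with degrees $(d_x)$. Each vertex holds an opinion in $\{0,1\}$, and $x$ copies its neighbour $y$ at rate
\[
Q(x,y)=\tfrac12\big(d_x^{\theta-1}+d_y^{\theta-1}\big).
\]
Initial opinions are independent Bernoulli variables with parameter $u\in(0,1)$. The consensus time $\tcons$ is the first time at which opinions are constant on every component.
\end{definition}

Tracing opinions backwards in time gives coalescing random walks with the same symmetric rates $Q$. On a connected graph, if $\cN_t$ walkers remain at time $t$ from a start with one on each vertex, this duality gives
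\begin{equation}\label{duality}
\p(\tcons>t)=\E\big(1-u^{\cN_t}-(1-u)^{\cN_t}\big).
\end{equation}

\begin{definition}[Simplified Norros--Reittu graph]
Let $\beta>0$ and $\gamma\in[0,1)$, and give $v\in[N]$ the weight $w_v=\sqrt\beta\,(N/v)^\gamma$. In $G_N$ each pair $x\ne y$ is an edge independently, with probability $1-\exp(-w_xw_y/N)$.
\end{definition}

A typical weight is distributed as $W=\sqrt\beta\,U^{-\gamma}$ with $U$ uniform on $(0,1)$. We assume throughout that
\[
\beta+2\gamma>1,\qquad\text{equivalently}\qquad \E W^2\in(1,\infty].
\]
This is exactly the condition for a giant component $\sC$. Its size $n=|\sC|$ satisfies $n/N\to\rho=\rho(\beta,\gamma)>0$ in probability. Note that $\E W^2<\infty$ if and only if $\gamma<1/2$.

The subcritical network was studied by Fernley and Ortgiese \cite{FO}. In the supercritical regime the following is known.

\begin{theorem}[{\cite[Theorems 1.5 and 1.6]{F}}]
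Let $\theta\le2$, and suppose $\beta>2\log2$ if $\gamma>1/2$. With high probability, $\E(\tcons|G_N)$ is within a polylogarithmic factor of $N^{1\wedge(2-\gamma\theta)}$.
\end{theorem}

The hypothesis on $\beta$ is used there only when $\gamma\theta>1$. The exponents are those of the mean-field prediction $N^2/\sum_vd_v^\theta$ of \cite{MBP}. It is conjectured in \cite{F} that the polylogarithmic factor can be removed from this prediction, and that the hypothesis on $\beta$ is unnecessary. Temperatures $\theta>2$ are left open.

Exact orders have since been found in neighbouring settings. Koval, Peres and Trapman \cite{KPT} prove order $N$ for the classical voter model on the largest Erd\H{o}s--R\'enyi component. Fernley and Hirsch \cite{FH} find the orders for voter models with degree-dependent update rates on the hyperbolic random graph. Both results concern dynamics other than the discursive one, and both hold up to constant factors.

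\subsection{Main results}

Write $\Ent(u)=-u\log u-(1-u)\log(1-u)$, and $X_N\sim_\p Y_N$ if $X_N/Y_N\to1$ in probability. The first theorem describes the linear phase.

\begin{theorem}\label{thm_linear}
Suppose that $\gamma<1/2$ or $\gamma\theta<1$. There is $\kappa=\kappa(\beta,\gamma,\theta)\in(0,\infty)$ such that
\[
\E(\tcons|G_N)\sim_\p\frac{2\rho^2\Ent(u)}{\kappa}\,N .
\]
\end{theorem}

The constant $\kappa$ is expressed in \eqref{kappa} through the heat kernel on the local limit of $G_N$. The second theorem covers all remaining parameters. Here $\zeta$ is the Riemann zeta function.

\begin{theorem}\label{thm_hubs}
Suppose that $\gamma\ge1/2$ and $\gamma\theta\ge1$. If $\gamma\theta<2$ then
\[
\E(\tcons|G_N)\sim_\p\rho^2\Ent(u)\Big(\frac{1-\gamma}{\beta}\Big)^{\theta}\times
\begin{cases}
N/\log N,&\gamma\theta=1,\\[2pt]
N^{2-\gamma\theta}/\zeta(\gamma\theta),&1<\gamma\theta<2.
\end{cases}
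\]
If $\gamma\theta\ge2$ then $\E(\tcons|G_N)/\log^3N$ and its reciprocal are both tight.
\end{theorem}

Let $\tau_u^{\rm WF}$ be the hitting time of $\{0,1\}$ for the Wright--Fisher diffusion, with generator $\frac12x(1-x)\partial_x^2$, started at $u$. Its mean is $2\Ent(u)$.

\begin{theorem}\label{thm_law}
Suppose that $\gamma<1/2$ or $\gamma\theta<2$. The conditional law of $\tcons/\E(\tcons|G_N)$ given $G_N$ converges weakly, in probability, to the law of $\tau_u^{\rm WF}/(2\Ent(u))$.
\end{theorem}

\begin{remark}[The mean-field prediction]
The first part of Theorem \ref{thm_hubs} is equivalent to $\E(\tcons|G_N)\sim_\p\Ent(u)\,n^2/\sum_vd_v^\theta$. So for $\theta\le2$ the order $N^2/\sum_vd_v^\theta$ is exact at every supercritical $\beta$, which proves both conjectures of \cite{F}. On the line $\gamma\theta=1$ this order itself contains a logarithm.

The prediction fails when $\gamma<1/2$ and $\gamma\theta\ge1$. The fast edges then form subcritical clusters, and walkers must wait to enter the same cluster. For $\gamma\ge1/2$ the fast edges percolate. As a result, for any fixed $\theta\ge4$ the consensus time drops from $N$ to $\log^3N$ as $\gamma$ reaches $1/2$.
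\end{remark}

\begin{remark}[The last phase]
When $\gamma\ge1/2$ and $\gamma\theta\ge2$ we obtain only the order, and no constant or limit law. Our lower bound there comes from small components which are paths.
\end{remark}

All three theorems use the following bound, in which $\trel$ is the inverse spectral gap.

\begin{theorem}\label{thm_rel}
With high probability, the walk with rates $Q$ on $\sC$ has $\trel\le C(\log N)^{2+(1-\theta)_+}$.
\end{theorem}

At $\theta=1$ this gives mixing time $O(\log^3N)$ for the variable speed random walk at every supercritical $\beta$. In comparison, \cite[Theorem 1.9]{F} gives $O(\log^{16}N)$ for $\beta\ge3$. For the simple random walk see \cite{FR,BKW} on the Erd\H{o}s--R\'enyi giant and \cite{ARY} on graphs with given degrees. As in \cite{FR,BKW}, we work with the expansion of connected sets.

Meeting times are estimated by the extremal principle of \cite{AF} in the network of pairs of vertices. That network is also used in \cite{FH,KPT}, and \cite{FH} in particular connects the diagonal to a high-degree target. To obtain constants we need two further devices: a reduction of the linear phase to a local quadratic problem, and a random genealogy of hubs which carries a flow through all scales of degree.

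Constants $c,C>0$ depend only on $\beta,\gamma,\theta,u$ unless indicated, and may change between lines. We abbreviate ``with high probability'' to whp.

\section{Expansion in the Network}

Put $\bar w=\E W=\sqrt\beta/(1-\gamma)$. For $S\subset[N]$ write $w(S)=\sum_{v\in S}w_v$ and $\vol(S)=\sum_{v\in S}d_v$. Then
\begin{equation}\label{weights}
\sqrt\beta\,|S|\le w(S)\le\bar wN(|S|/N)^{1-\gamma}.
\end{equation}
We quote three facts about $G_N$. The first two are \cite[Theorems 3.1, 3.6, 3.9 and Remark 2.4]{BJR}, and the third is in \cite[Chapter 3]{vdH}.

\begin{proposition}\label{facts}
\begin{enumerate}
\item[(i)] In probability, $n/N\to\rho$ and the second largest component has size $o(N)$.
\item[(ii)] For every $\eps>0$ there is $\delta>0$ such that, whp, deleting any $\delta N$ or fewer edges leaves a component of size at least $(\rho-\eps)N$.
\item[(iii)] $G_N$ converges locally in probability to a locally finite mixed Poisson Galton--Watson tree $(\T,o)$, which is infinite with probability $\rho$.
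\end{enumerate}
\end{proposition}

When $\gamma\ge1/2$ there are too many connected sets for a union bound by cardinality. We count them by weight instead.

\begin{lemma}\label{trees}
There is $\xi\in(0,1)$ such that for large $N$ and every $v\in[N]$,
\[
\sum_{\mathsf t\ni v}\p(\mathsf t\subset G_N)\,e^{-(\bar w-4\xi)w(\mathsf t)}\le1,
\]
where the sum is over all trees on subsets of $[N]$ containing $v$.
\end{lemma}

\begin{proof}
The function $\phi(b)=\E(We^{-bW})$ has $\phi(0)=\bar w$ and $\phi'(0+)=-\E W^2<-1$. So we can choose $b,\xi>0$ with $\phi(b)+b<a:=\bar w-4\xi$. For large $N$ we then have $\frac1N\sum_xw_xe^{-bw_x}\le a-b$.

Let $Z_v^{k}$ be the sum restricted to trees of height at most $k$ from $v$. We claim that $Z^k_v\le e^{-bw_v}$. This is clear for $k=0$. Decomposing a tree at its root gives the inductive step
\[
Z_v^{k+1}\le e^{-aw_v}\prod_x\Big(1+\frac{w_vw_x}{N}Z_x^k\Big)\le e^{-aw_v+(a-b)w_v}.\qedhere
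\]
\end{proof}

\begin{lemma}\label{good}
There are constants $\eps_0,\eta,L_0,C_0>0$ with the following property. For $s\ge1$, call $v$ \emph{$s$-good} if every connected set $S\ni v$ satisfies:
\begin{enumerate}
\item[(a)] $\vol(S)\le C_0(w(S)+s)$;
\item[(b)] if $s\le w(S)\le\eta N$, then at least $\eps_0w(S)$ vertices outside $S$ are adjacent to $S$ and have degree at most $L_0$.
\end{enumerate}
Then, for large $N$, each $v$ is $s$-good with probability at least $1-2e^{-\xi s}$.
\end{lemma}

\begin{proof}
Condition on the presence of a tree $\mathsf t$ with vertex set $S$. The number $Y$ of other edges touching $S$ is a sum of independent indicators with mean at most $\bar ww(S)$. Hence $\E e^Y\le e^{(e-1)\bar ww(S)}$, and
\[
\p\big(Y\ge e\bar ww(S)+s\big)\le e^{-\bar ww(S)-s}.
\]
Since $\vol(S)\le2|S|+2Y$, Lemma \ref{trees} shows that (a) fails with probability at most $e^{-s}$.

Choose $M$ with $\frac1N\sum_{w_x\le M}w_x\ge\bar w-\xi$ for large $N$. Let $X_S$ count the vertices outside $S$ of weight at most $M$ which are adjacent to $S$. It is a sum of independent indicators and is independent of the edges inside $S$. If $w(S)\le\eta N$ and $\eta$ is small, then
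\[
\E X_S\ge(1-M\eta)(\bar w-\xi-\eta)w(S)\ge(\bar w-2\xi)w(S).
\]
We have $\E e^{-tX_S}\le\exp(-(1-e^{-t})\E X_S)$. Taking $t$ large and then $\eps_0\le1/2$ small gives
\[
\p\big(X_S\le2\eps_0w(S)\big)\le e^{-(\bar w-3\xi)w(S)}.
\]
By Lemma \ref{trees}, with probability at least $1-e^{-\xi s}$ every $S$ as in (b) has $X_S>2\eps_0w(S)$.

Suppose both events hold, and add $\lceil2\eps_0w(S)\rceil$ of these neighbours to $S$. The resulting connected set has weight at most $(1+2M)w(S)$, so by (a) its volume is at most $C_0(2+2M)w(S)$. With $L_0=C_0(2+2M)/\eps_0$, at most $\eps_0w(S)$ of the added vertices have degree above $L_0$.
\end{proof}

Set $s_N=(2/\xi)\log N$. Whp every vertex is $s_N$-good. By (b), the component of an $s$-good vertex has weight less than $s$ or more than $\eta N$. So \eqref{weights} and Proposition \ref{facts}(i) show that whp
\begin{equation}\label{small}
\text{every $s$-good vertex outside $\sC$ lies in a component of weight less than $s$.}
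\end{equation}
In particular, all components other than $\sC$ have size $O(\log N)$.

\section{Markov Chains}

Let $Q$ be a symmetric irreducible generator on a finite set $\Omega$. Write $\pi$ for the uniform distribution, $p_t$ for the heat kernel, and $q(x)=-Q(x,x)$. Inner products and $\|\cdot\|_2$ refer to counting measure. The Dirichlet form is
\[
\cD(F)=\langle F,-QF\rangle=\sum_{\{x,y\}}Q(x,y)(F(x)-F(y))^2 .
\]
For a signed measure $\sigma$ of total mass zero, define
\[
\|\sigma\|_*^2=\sup_F\frac{\sigma(F)^2}{\cD(F)}=\int_0^\infty\langle\sigma,e^{tQ}\sigma\rangle\,dt\le\trel\|\sigma\|_2^2 .
\]
By Thomson's principle, $\|\sigma\|_*^2$ is at most the energy $\sum_e\Theta(e)^2/Q(e)$ of any flow $\Theta$ with divergence $\sigma$. The next lemma is the extremal characterisation of hitting times \cite[Proposition 3.41]{AF}, together with its dual.

\begin{lemma}\label{extremal}
The hitting time $T_A$ of a nonempty proper subset $A$ satisfies
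\[
\frac{\E_\pi T_A}{|\Omega|}=\max_{F|_A=0}\frac{\pi(F)^2}{\cD(F)}=\min_\nu\|\nu-\pi\|_*^2,
\]
where $\nu$ ranges over signed measures on $A$ of mass one. The maximum is attained at $F(x)=\E_xT_A$, and the minimum at a probability measure.
\end{lemma}

\begin{proof}
Any admissible $F$ and $\nu$ satisfy $\pi(F)^2\le\|\nu-\pi\|_*^2\cD(F)$. For $F(x)=\E_xT_A$, the function $-QF$ equals $1$ off $A$, is nonpositive on $A$, and sums to zero. Hence $-QF=|\Omega|(\pi-\nu)$ for a probability measure $\nu$ on $A$. For this pair $\cD(F)=|\Omega|\pi(F)$ and $\|\nu-\pi\|_*^2=\cD(F)/|\Omega|^2$.
\end{proof}

Now let the state space be $V$ with $|V|=n$. We use the same notation for the chain of several independent walkers, which has the same relaxation time. Let $m$ be the expected meeting time of two independent stationary walkers, that is, $\E_{\pp}T_\Delta$ for the diagonal $\Delta\subset V^2$. If $\nu$ has mass one on $V$ and $\nu_\Delta$ is its copy on $\Delta$, then
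\begin{equation}\label{diag}
n^2\|\nu_\Delta-\pp\|_*^2=\int_0^\infty\Big(\sum_{x,y}\nu(x)\nu(y)\big(np_t(x,y)\big)^2-1\Big)dt,
\end{equation}
and the integrand is nonnegative. By Lemma \ref{extremal} the minimum over $\nu$ is $m$. We also recall that
\begin{equation}\label{spectral}
|np_t(x,y)-1|\le ne^{-t/\trel}.
\end{equation}

Suppose the $\sigma_i$ have mass zero and the $\mu_i$ have disjoint supports. Applying the definition of $\|\sigma_i\|_*$ to each $F(\cdot,y)$, and then Cauchy--Schwarz, gives
\begin{equation}\label{tensor}
\Big\|\sum_i\sigma_i\otimes\mu_i\Big\|_*^2\le\sum_i\|\sigma_i\|_*^2\|\mu_i\|_2^2 .
\end{equation}
The same holds with the coordinates exchanged. Moving one coordinate at a time, probability measures $\mu,\mu'$ therefore satisfy
\begin{equation}\label{square}
\|\mu^{\otimes2}-\mu'^{\otimes2}\|_*\le\|\mu-\mu'\|_*\big(\|\mu\|_2+\|\mu'\|_2\big).
\end{equation}

\subsection{From Meeting to Consensus}

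Oliveira's general mean-field criterion \cite{O} involves the largest jump rate, which for us can exceed $N$. We prove a criterion that does not. A comparison up to constants under a similar hypothesis, for discrete-time walks on graphs, is due to Kanade, Mallmann-Trenn and Sauerwald \cite{KMS}.

\begin{proposition}\label{meanfield}
Take a sequence of symmetric irreducible chains with $n\to\infty$ and $\trel\log^4n=o(m)$. The associated voter models satisfy $\tcons/m\to\tau_u^{\rm WF}$ in distribution and $\E\tcons/m\to2\Ent(u)$.
\end{proposition}

\begin{proof}
Put $T=3\trel\log n$. Let $\nu$ be a probability measure minimising \eqref{diag}, and let
\[
a(t)=\sum_{x,y}\nu(x)\nu(y)\,np_t(x,y)-1\ge0,\qquad b=\int_0^\infty a(t)\,dt .
\]
Jensen's inequality in \eqref{diag} gives $m\ge\int a^2$. By Cauchy--Schwarz on $[0,T]$ and \eqref{spectral} afterwards, $b\le\sqrt{Tm}+\trel$. Thus $b\log n=o(m)$.

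Consider $k\le n$ independent walkers. Let $\nu^{ij}$ be the law on $V^k$ under which coordinates $i,j$ have law $\nu_\Delta$ and the rest are independent and uniform. In the inner product belonging to $n^k\|\cdot\|_*^2$, the product of $\nu^{ij}-\pi^{\otimes k}$ and $\nu^{i'j'}-\pi^{\otimes k}$ is
\[
\int_0^\infty\big(n^k\langle\nu^{ij},p_t^{\otimes k}\nu^{i'j'}\rangle-1\big)\,dt .
\]
Any coordinate outside $\{i,j\}\cap\{i',j'\}$ integrates out. So this equals $m$, $b$ or $0$ according as the pairs share two, one or no indices. Apply Lemma \ref{extremal} with the average of the $\nu^{ij}$. It shows that, from stationarity, the first meeting among the $k$ walkers has mean at most $(m+2kb)/\binom k2$.

From any start, the law at time $T$ has density at most $(1+n^{-2})^k\le1+2/n$ with respect to $\pi^{\otimes k}$. Hence the first meeting always has mean at most
\[
t_k:=T+(1+2/n)(m+2kb)\Big/\binom k2 .
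\]

Let $k_0=\lceil\log^2n\rceil$. When $\cN_t\ge k_0$, form at least $\cN_t/(2k_0)$ disjoint groups of $k_0$ walkers. Each group has an internal coalescence within time $2t_{k_0}$ with probability at least $1/2$. The conditional expectation of $\cN_{t+2t_{k_0}}$ is therefore at most $(1-1/(4k_0))\cN_t$. Iterating, the expected time spent with at least $k_0$ walkers is
\[
O(t_{k_0}k_0\log n)=O\big(T\log^3n+m/\log n+b\log n\big)=o(m).
\]
The expected time spent with exactly $k$ walkers is at most $t_k$. Integrating \eqref{duality},
\begin{equation}\label{meanupper}
\E\tcons\le m\sum_{k\ge2}\frac{1-u^k-(1-u)^k}{\binom k2}+o(m)=(2\Ent(u)+o(1))\,m .
\end{equation}

For the lower bound we use \cite[Theorem 2.2(i)]{CCC}. It states that for irreducible chains with arbitrary rates, if $\sum_x\pi(x)^2\to0$ and $t_{\rm mix}/m\to0$, then the $\pi$-density of opinion $1$ on the time scale $m$ converges to the Wright--Fisher diffusion. Here $t_{\rm mix}\le T=o(m)$, so
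\[
\liminf\p(\tcons>tm)\ge\p(\tau^{\rm WF}_u>t)\qquad\text{for all }t.
\]
Together with \eqref{meanupper}, this forces the tail functions to converge in $L^1(0,\infty)$, which gives both claims.
\end{proof}

A cruder bound will serve for the small components and for the last phase. For a component $V$, let $t_\Delta(V)$ be the supremum of $\|F\|_2^2/\cD(F)$ over $F$ on $V^2$ vanishing on $\Delta$.

\begin{lemma}\label{crude}
On any union of components with at most $N$ vertices in total,
\[
\E\tcons\le(3\log N+1)\max_Vt_\Delta(V).
\]
Moreover $t_\Delta(V)\le m+\trel$ and $t_\Delta(V)\le|V|^2/\min_{x\sim y}Q(x,y)$, with all quantities computed on $V$.
\end{lemma}

\begin{proof}
The pair chain killed on $\Delta$ has semigroup of norm $e^{-t/t_\Delta}$. So two given walkers in $V$ have not met by time $t$ with probability at most $|V|e^{-t/t_\Delta}$. A union bound over pairs and integration in $t$ give the first claim.

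For the second, split $\pp(F^2)$ into the squared mean and the variance, and use Lemma \ref{extremal}. For the third, Cauchy--Schwarz along a path from $x$ to $y$ gives $F(x,y)^2\le|V|\cD(F(x,\cdot))/\min Q$. Sum this over $x$ and $y$.
\end{proof}

\subsection{Relaxation Time and Green Function on the Giant}

\begin{proof}[Proof of Theorem \ref{thm_rel}]
Call an edge \emph{light} if one of its ends has degree at most $2C_0s_N$. We claim that whp every $S\subset\sC$ with $|S|\le n/2$ has at least $c\vol(S)/\log N$ light boundary edges. It suffices to treat connected $S$, and we may assume that all vertices are $s_N$-good.
\begin{itemize}
\item If $w(S)<s_N$ then $\vol(S)\le2C_0s_N$. There is a boundary edge, and it is light.
\item If $s_N\le w(S)\le\eta N$, the claim follows from (a) and (b) of Lemma \ref{good}.
\item If $w(S)>\eta N$ then $|S|\ge cN$ by \eqref{weights}. Deleting the boundary of $S$ leaves no component larger than $n-cN$. By Proposition \ref{facts}(ii) the boundary has at least $\delta N$ edges. By Lemma \ref{degrees}(i) only $o(N)$ edges are not light, and $\vol(S)\le CN$ by (a).
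\end{itemize}
Let $f\ge0$ be supported on at most $n/2$ vertices. Apply the claim to the level sets of $f^2$ and use Cauchy--Schwarz:
\[
\frac c{\log N}\sum_xd_xf(x)^2\le\sum_{xy\text{ light}}|f(x)^2-f(y)^2|
\le\Big(2\sum_xd_xf(x)^2\sum_{xy\text{ light}}(f(x)-f(y))^2\Big)^{1/2}.
\]
Light edges have rate at least $c(\log N)^{-(1-\theta)_+}$, so $\|f\|_2^2\le C(\log N)^{2+(1-\theta)_+}\cD(f)$. For a general function, subtract a median and apply this to the positive and negative parts.
\end{proof}

From now on the chain is the walk on $\sC$. Put $T_N=(\log N)^{4+(1-\theta)_+}$, so that whp $T_N\ge3\trel\log n$. For $x\in\sC$ define
\[
\psi_x(y)=\int_0^\infty\big(p_t(x,y)-1/n\big)\,dt .
\]
Then $-Q\psi_x=\delta_x-\pi$, $\pi(\psi_x)=0$ and $\psi_x(x)=\|\delta_x-\pi\|_*^2$. By the maximum principle, every nonempty set $\{\psi_x\ge a\}$ or $\{\psi_x>a\}$ is connected and contains $x$. The next lemma adapts the level-set argument of Lyons, Morris and Schramm \cite{LMS}.

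\begin{lemma}\label{levels}
Whp the following holds for all $s\ge1$ and all $s$-good $x\in\sC$. If $S=\{\psi_x\ge a\}$ has $w(S)\ge s$, then
\[
a\le C/w(S)+CT_N/N .
\]
\end{lemma}

\begin{proof}
The current leaving $S$ is
\[
\sum_{y\in S,\,z\notin S}Q(y,z)\big(\psi_x(y)-\psi_x(z)\big)=1-\pi(S)\le1,
\]
and every term is nonnegative. Suppose $w(S)\le\eta N$. Then $S$ has at least $\eps_0w(S)$ outer neighbours of degree at most $L_0$, each attached at rate at least $c_0=\frac12(1\wedge L_0^{\theta-1})$. At least $\eps_0w(S)/2$ of them must have $\psi_x\ge a-2/(c_0\eps_0w(S))$. Lowering the level by this amount thus multiplies the weight by at least $1+\eps_0\sqrt\beta/2$.

Iterating, we reach a level $a'\ge a-C/w(S)$ whose set has weight above $\eta N$, and hence at least $cN$ vertices. By \eqref{spectral} we have $\psi_x\ge-2T_N/n$ everywhere. Since $\psi_x$ has mean zero, $\sum_y\psi_x(y)_+\le2T_N$, and so $a'\le CT_N/N$.
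\end{proof}

Let $p^R_t(x,\cdot)$ be the kernel of the walk from $x$ killed on leaving the ball of radius $R$ around $x$.

\begin{lemma}\label{local}
Fix $s\ge1$ and $R\ge s/\sqrt\beta$. Whp every $s$-good $x\in\sC$ satisfies
\[
\psi_x(x)\le\int_0^\infty p^R_t(x,x)\,dt+C/s+CT_N/N .
\]
\end{lemma}

\begin{proof}
Let $a$ be the largest level with $w(\{\psi_x\ge a\})\ge s$. The set $\{\psi_x>a\}$ has fewer than $R$ vertices, so it lies in the ball. Thus $f=(\psi_x-a)_+$ vanishes outside the ball and satisfies $-Qf\le\delta_x$. Applying the killed Green operator, which is positive, gives $f(x)\le\int_0^\infty p^R_t(x,x)\,dt$. Lemma \ref{levels} bounds $a$.
\end{proof}

\section{Discursive Voter Models}

It remains to find the meeting time $m$ on $\sC$.

\subsection{Meeting in the Linear Phase}

We first show that a small part of the diagonal cannot account for many meetings. This is the only place where the hypothesis of Theorem \ref{thm_linear} is used.

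\begin{lemma}\label{smallsets}
Suppose $\gamma<1/2$ or $\gamma\theta<1$. For every $\eps>0$ there is $\delta>0$ such that, for large $N$, the following holds with probability at least $1-\eps$. For each $A\subset\sC$ with $|A|\le\delta N$ there is $F:\sC^2\to\{0,1\}$ with $F(x,x)=1$ on $A$, $\pp(F)\le1/2$ and $\cD(F)\le\eps N$.
\end{lemma}

\begin{proof}
If $\gamma\theta<1$, let $F$ be the indicator of $\{(x,x):x\in A\}$ and put $p=\theta\vee1$. Since $Q(x,y)\le(d_x\vee d_y)^{p-1}$, for any $s$ we have
\[
\cD(F)=2\sum_{x\in A}q(x)\le2s^p|A|+4\sum_yd_y^p\one_{d_y>s}.
\]
As $\gamma p<1$, Lemma \ref{degrees}(i) and Markov's inequality make the last term at most $\eps N/2$ for large $s$. Now choose $\delta$ small.

If $\gamma<1/2$, take $L$ from Lemma \ref{clusters}. Call an edge \emph{fast} if one of its ends has degree above $L$, and let $\mathcal F(x)$ be the component of $x$ in the graph of fast edges. Let $F(x,y)=1$ when $\mathcal F(x)=\mathcal F(y)$ and this cluster meets $A$. The number of such pairs is at most
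\[
s^2|A|+\sum_x|\mathcal F(x)|\one_{|\mathcal F(x)|>s}.
\]
The value of $F$ changes only when a walker crosses an edge with both degrees at most $L$. So $\cD(F)$ is at most a constant times the number of pairs. By Lemma \ref{clusters} we may again choose $s$ large and then $\delta$ small.
\end{proof}

\begin{proposition}\label{meet_linear}
If $\gamma<1/2$ or $\gamma\theta<1$, then $m\sim_\p\rho^2N/\kappa$ for a constant $\kappa\in(0,\infty)$.
\end{proposition}

\begin{proof}
For $x,y\in\sC$ put
\[
K(x,y)=\int_0^{T_N}p_t(x,y)^2\,dt,\qquad g(x)=\sum_yK(x,y)=\frac12\int_0^{2T_N}p_t(x,x)\,dt .
\]
By \eqref{diag} and \eqref{spectral}, every signed $\nu$ of mass one satisfies
\begin{equation}\label{Kapprox}
n^2\langle\nu,K\nu\rangle-T_N\le n^2\|\nu_\Delta-\pp\|_*^2\le n^2\langle\nu,K\nu\rangle+T_N\|\nu\|_1^2 .
\end{equation}
So we must minimise the quadratic form of $K$.

\textbf{Step 1: the kernel is local.} Define $K^R(x,y)=\int_0^Rp_t^R(x,y)^2\,dt$, with row sums $g^R(x)=\frac12\int_0^{2R}p^R_t(x,x)\,dt\le R$. These depend only on the ball of radius $R+2$ around $x$. They increase with $R$, and $K^R\le K$ for large $N$. We claim that for a uniform vertex $o$ and every $\eps>0$,
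\begin{equation}\label{locality}
\lim_{R\to\infty}\limsup_{N\to\infty}\p\big(o\in\sC,\ g(o)-g^R(o)>\eps\big)=0 .
\end{equation}
Indeed $g(o)\le\frac12\psi_o(o)+T_N/n$. Fix $s$ large and $R_0\ge s/\sqrt\beta$. By Lemmas \ref{good} and \ref{local}, outside an event of probability $2e^{-\xi s}+o(1)$, if $o\in\sC$ then
\[
g(o)\le\frac12\int_0^\infty p^{R_0}_t(o,o)\,dt+C/s+o(1).
\]
With probability arbitrarily close to one, the ball of radius $R_0+2$ takes one of finitely many shapes. For each shape occurring in $\sC$ the integral is finite. Its part over $[0,2R]$ is at most $2g^R(o)$ for $R\ge R_0$, and \eqref{locality} follows. In particular $g(o)$ is tight on $\{o\in\sC\}$.

Set $g=\infty$ outside $\sC$. On the tree $\T$, define $K$ and $g$ as the increasing limits of $K^R$ and $g^R$, so that $g=\infty$ if $\T$ is finite. By \eqref{small} and Lemma \ref{good}, membership of $\sC$ is approximated by the local event that the component is large. With \eqref{locality}, this shows that $G_N$ marked by $g$ converges locally in probability to $\T$ marked by $g$.

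\textbf{Step 2: a truncated problem.} Let $M$ be large and not an atom of the law of $g(o)$ on $\T$. In either graph let
\[
B=\{x:q(x)\le M,\ g(x)\le M\},
\]
and let $K_B$ be the restriction of $K$ to $B\times B$. In $G_N$ this matrix is symmetric and nonnegative, with row sums at most $M$.

For a unit vector $\varphi$ supported on $B$, its copy $\varphi_\Delta$ on the diagonal has $\cD(\varphi_\Delta)=2\sum q(x)\varphi(x)^2\le2M$. Jensen's inequality for the spectral measure of $\varphi_\Delta$ gives
\[
\langle\varphi,K\varphi\rangle=\int_0^{T_N}\langle\varphi_\Delta,p_t^{\otimes2}\varphi_\Delta\rangle\,dt\ge\int_0^1e^{-2Mt}\,dt=:c_M .
\]
So the spectrum of $K_B$ lies in $[c_M,M]$. A telescoping sum gives, for each $k\ge1$,
\[
0\le\langle\one,K_B^k\one\rangle-\langle\one,(K^R_B)^k\one\rangle\le kM^{k-1}\sum_{x\in B}\big(g(x)-g^R(x)\big).
\]
The quantity $\langle\one,(K_B^R)^k\one\rangle/N$ is the average of a bounded local function of the marked graph. Let $N\to\infty$ and then $R\to\infty$, using \eqref{locality} on $G_N$ and monotone convergence on $\T$. We obtain, in probability,
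\[
\langle\one,K_B^k\one\rangle/N\to\E_\T\big[(K_B^k\one_B)(o)\big].
\]
These limits are the moments of a unique measure $\mathfrak s_M$ on $[c_M,M]$, of mass $\p_\T(o\in B)>0$. Approximating $1/t$ by polynomials, we conclude that
\[
\Lambda:=\langle\one,K_B^{-1}\one\rangle\quad\text{satisfies}\quad\Lambda/N\to\kappa_M:=\int t^{-1}\,\mathfrak s_M(dt)>0 .
\]
Since $\Lambda$ is the maximum of $2\langle\one,\varphi\rangle-\langle\varphi,K\varphi\rangle$ over $\varphi$ supported on $B$, the numbers $\kappa_M$ increase with $M$. Define
\begin{equation}\label{kappa}
\kappa=\lim_{M\to\infty}\int t^{-1}\,\mathfrak s_M(dt).
\end{equation}

\textbf{Step 3: removing the truncation.} The measure $\nu=K_B^{-1}\one/\Lambda$ has mass one and $\langle\nu,K\nu\rangle=1/\Lambda$. Also $\|\nu\|_1\le M/c_M$, because $\Lambda\ge|B|/M$. So \eqref{Kapprox} gives $n^2/m\ge(1-o(1))\Lambda$.

For the other direction, define for $A\subset\sC$
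\[
\capa(A)=\max_{\varphi\ge0,\ \operatorname{supp}\varphi\subset A}\big(2\langle\one,\varphi\rangle-\langle\varphi,K\varphi\rangle\big).
\]
This is the reciprocal of the minimum of $\langle\nu,K\nu\rangle$ over probability measures on $A$. It is subadditive because $K$ has nonnegative entries, and $\capa(B)\le\Lambda$.

Fix a small $\eps$ and take $\delta$ from Lemma \ref{smallsets}. By tightness of $q$ and $g$, for large $M$ we have $|\sC\setminus B|\le\delta N$ whp. The test function of that lemma shows that $\|\nu_\Delta-\pp\|_*^2\ge1/(4\eps N)$ for every probability measure $\nu$ on $\sC\setminus B$. By \eqref{Kapprox}, $\capa(\sC\setminus B)\le5\eps N$. Since $m\ge n^2/\capa(\sC)-T_N$, with probability at least $1-\eps-o(1)$ we have
\[
\kappa_M-o(1)\le\frac{n^2}{Nm}\le\kappa_M+5\eps+o(1).
\]
The left inequality holds for every larger $M$ as well. Hence $\kappa\le\kappa_M+5\eps<\infty$, and $n^2/(Nm)\to\kappa$ in probability.
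\end{proof}

\subsection{Meeting at the Hubs}

In this subsection $\gamma\ge1/2$ and $\gamma\theta\ge1$, so that $\theta>1$. We use the following notation.
\begin{itemize}
\item $H=\{h:w_h\ge\log^2N\}$ is the set of hubs. By \eqref{small}, $H\subset\sC$ whp.
\item For $v\le N/2$, the set $P_v$ of \emph{private neighbours} consists of those $z>N/2$ whose only neighbour in $[1,N/2]$ is $v$. These sets are disjoint.
\item $\mu_v$ is the uniform measure on all neighbours of $v$, and $\lambda_v$ is the uniform measure on $P_v$.
\end{itemize}
By Lemma \ref{degrees}, whp $d_h$ and $|P_h|$ are both of order $w_h$, uniformly over $H$. Each edge at $v$ has rate at least $d_v^{\theta-1}/2$, so the direct flow gives
\begin{equation}\label{star}
\|\delta_v-\mu_v\|_*^2\le2d_v^{-\theta},\qquad\|\delta_v-\lambda_v\|_*^2\le2d_v^{1-\theta}/|P_v| .
\end{equation}
Write $\Sigma_A=\sum_{v\in A}d_v^\theta$. By Lemma \ref{degrees}(i), the vertices outside $H$ contribute in expectation $O(N\log\log N)$ if $\gamma\theta=1$, and $O(N\log^{2\theta}N)$ in general. So Lemma \ref{degrees}(iii) gives
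\begin{equation}\label{Sigma}
\Sigma_\sC\sim_\p\Sigma_H\sim_\p\Big(\frac\beta{1-\gamma}\Big)^\theta\times\begin{cases}N\log N,&\gamma\theta=1,\\ \zeta(\gamma\theta)N^{\gamma\theta},&\gamma\theta>1.\end{cases}
\end{equation}

\begin{proposition}\label{meet_hubs}
If $\gamma\theta<2$ then $m\sim_\p n^2/(2\Sigma_\sC)$. If $\gamma\theta\ge2$ then $m/\log^2N$ is tight.
\end{proposition}

The value $n^2/(2\Sigma_\sC)$ is the one suggested by Kac's formula in \cite[Remark 1.7]{F}. The next lemma isolates the error in it.

\begin{lemma}\label{kac}
For nonempty $A\subset\sC$ let $\alpha_A=\Sigma_A^{-1}\sum_{h\in A}d_h^\theta\,\delta_h\otimes\mu_h$. Then
\[
\frac{1-1/n}{\sqrt{2\Sigma_\sC}}\le\frac{\sqrt m}{n}\le\frac1{\sqrt{2\Sigma_A}}+\|\alpha_A-\pp\|_* .
\]
\end{lemma}

\begin{proof}
The lower bound is Lemma \ref{extremal} with $F=1-\one_\Delta$, since $\cD(F)=2\sum_xq(x)=2\Sigma_\sC$. For the upper bound take the maximiser $F$, which is symmetric and vanishes on $\Delta$. An ordered pair $(x,y)$ of neighbours is joined to both $(x,x)$ and $(y,y)$. Hence
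\[
\cD(F)\ge\sum_x\sum_{y\sim x}2Q(x,y)F(x,y)^2=2\sum_xd_x^{\theta-1}\sum_{y\sim x}F(x,y)^2\ge2\Sigma_A\,\alpha_A(F)^2 .
\]
Combine this with $\pp(F)\le\alpha_A(F)+\|\alpha_A-\pp\|_*\sqrt{\cD(F)}$.
\end{proof}

When $\gamma\theta>1$ the meetings occur at the few largest hubs. We must then move both walkers out to stationarity, through every scale of degree, at little cost in energy. Let $J=\lfloor\log_2N\rfloor-2$, and for $0\le j\le J$ put
\[
I_j=[2^j,2^{j+1})\cap\mathbb N,\qquad k_j=(N2^{-j})^\gamma .
\]
These blocks lie in $[1,N/2]$, and the weights in $I_j$ are of order $k_j$.

\begin{lemma}\label{genealogy}
For every $\eps>0$ there is an integer $r$ with the following property. For large $N$ and $\ell=J-r$, on an event $\mathcal A$ of probability at least $1-\eps$ there are probability measures $\omega_0,\dots,\omega_\ell$ on $\sC$ such that:
\begin{enumerate}
\item[(i)] $\omega_j$ is a convex combination of the $\lambda_v$ with $v\in I_j$;
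\item[(ii)] $\|\omega_\ell\|_2^2\le C2^r/N$;
\item[(iii)] $\E\big(\|\omega_j^{\otimes2}-\omega_{j-1}^{\otimes2}\|_*\one_{\mathcal A}\big)\le C2^{-j}k_j^{-\theta/2}$ for $1\le j\le\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
View $G_N$ as the simple graph underlying a multigraph with Poisson$(w_xw_z/N)$ edges between $x$ and $z$. For $x\in I_j$ and $z\in I_i$, the assumption $\gamma\ge1/2$ gives
\[
w_xw_z/N\ge\beta/\sqrt{xz}\ge\tfrac\beta22^{-(i+j)/2}.
\]
By thinning, the multigraph contains independent red and blue Poisson edges, each colour having intensity $\frac\beta42^{-(i+j)/2}$ on each such pair.

\textbf{Parents.} Fix $1\le j\le\ell$. Let $Z_j$ be the set of $z\in I_{j+1}\cup\dots\cup I_J$ having a blue neighbour in $I_{j-1}$. Each $z\in Z_j$ picks one such neighbour uniformly. Each $v\in I_j$ having a red neighbour in $Z_j$ picks one such $z$ uniformly, and the pick of $z$ becomes the \emph{parent} of $v$. Different values of $j$ use disjoint sets of coloured edges. So the steps are independent of each other, and also of the sets $P_v$.

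A vertex $z\in I_i$ belongs to $Z_j$ with probability of order $2^{(j-i)/2}$, independently over $z$. Therefore
\begin{equation}\label{orphan}
\p(v\text{ has no parent})\le\exp\Big(-c\sum_{i=j+1}^J2^i\,2^{-(i+j)/2}\,2^{(j-i)/2}\Big)=e^{-c(J-j)}.
\end{equation}
Given $Z_j$ and the picks made in $I_j$, the picks of distinct $z$ are independent and uniform on $I_{j-1}$. Two vertices can pick the same $z$ only if both are its red neighbours. So for distinct $v,v'\in I_j$,
\begin{equation}\label{siblings}
\p(v,v'\text{ have the same parent})\le2^{1-j}+C\sum_{i>j}2^i\,2^{-(i+j)}\,2^{(j-i)/2}\le C2^{-j}.
\end{equation}

\textbf{Ancestral lines.} Call a vertex of $I_\ell$ \emph{successful} if its line of ancestors reaches $I_0=\{1\}$ and every $v$ on the line, itself included, has $|P_v|\ge c_1w_v$. Here $c_1$ is the constant of Lemma \ref{degrees}(ii). By that lemma, \eqref{orphan} and independence, a given vertex fails with probability at most
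\[
\sum_{j\le\ell}\big(e^{-c(J-j)}+e^{-ck_j}\big)\le Ce^{-cr}.
\]
Let $\mathcal A$ be the event that $1\in\sC$ and at least half of $I_\ell$ is successful. By Markov's inequality, $\p(\mathcal A)\ge1-\eps$ for large $r$.

On $\mathcal A$, let $\sigma_j$ be the law of the ancestor in $I_j$ of a uniformly chosen successful vertex, and put $\omega_j=\sum_v\sigma_j(v)\lambda_v$. Since the $P_v$ are disjoint,
\[
\|\omega_j\|_2^2\le C\|\sigma_j\|_2^2/k_j .
\]
This gives (ii), because $\|\sigma_\ell\|_2^2\le2^{1-\ell}$.

Let $X_j$ be the proportion of ordered pairs in $I_\ell^2$ with a common ancestor in $I_j$. On $\mathcal A$ we have $\|\sigma_j\|_2^2\le4X_j$. Summing \eqref{siblings} over the step at which two lines merge gives $\E X_j\le C2^{-j}$. Also $\|\sigma_j\|_2\le\|\sigma_{j-1}\|_2$, since $\sigma_{j-1}$ is the image of $\sigma_j$ under the parent map.

\textbf{The flow.} Send the mass $\sigma_j(v)$ from $v$ to its parent $v'$ along the chosen path $v,z,v'$. Both $v$ and $v'$ have degree at least $ck_j$, so both edges have rate at least $ck_j^{\theta-1}$. The first edges are distinct for distinct $v$. The loads on the second edges into $v'$ add up to $\sigma_{j-1}(v')$. So the energy is at most $C\|\sigma_{j-1}\|_2^2k_j^{1-\theta}$.

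Spreading $\sigma_j$ and $\sigma_{j-1}$ over private neighbours costs at most $C\|\sigma_{j-1}\|_2^2k_j^{-\theta}$. Hence
\[
\|\omega_j-\omega_{j-1}\|_*^2\le CX_{j-1}k_j^{1-\theta}.
\]
By \eqref{square}, $\|\omega_j^{\otimes2}-\omega_{j-1}^{\otimes2}\|_*\le CX_{j-1}k_j^{-\theta/2}$ on $\mathcal A$. Taking expectations gives (iii).
\end{proof}

On $\mathcal A$ we also have, by (ii),
\begin{equation}\label{bottom}
\|\omega_\ell^{\otimes2}-\pp\|_*\le\sqrt{\trel}\,\|\omega_\ell\|_2^2\le C2^r\sqrt{\trel}/N ,
\end{equation}
and whp $\sqrt{\trel}\le C\log N$ because $\theta>1$.

\begin{proof}[Proof of Proposition \ref{meet_hubs}]
\textbf{Case 1:} $\gamma\theta=1$, so that $1<\theta\le2$.

We first show that $\psi_h(h)=o(1/w_h)$ uniformly over $H$. The currents $Q(h,y)(\psi_h(h)-\psi_h(y))$ are nonnegative and sum to at most one. For fixed $\eps>0$, it follows that at most $2d_h^{1-\theta}w_h/\eps=o(w_h)$ neighbours of $h$ lie outside
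\[
S=\{\psi_h\ge\psi_h(h)-\eps/w_h\}.
\]
By Lemma \ref{degrees}(iv), whp $w(S)\ge w_h/\eps\ge s_N$ for all $h\in H$. Lemma \ref{levels} gives $\psi_h(h)\le C\eps/w_h+CT_N/N$. As $w_h\le CN^\gamma$, the claim follows. With \eqref{star} it yields $\|\mu_h-\pi\|_*^2=o(1/d_h)$.

Put $\nu_h=d_h^\theta/\Sigma_H$ and decompose
\[
\alpha_H-\pp=\sum_h\nu_h(\delta_h-\lambda_h)\otimes\mu_h+\sum_h\nu_h\lambda_h\otimes(\mu_h-\pi)+\Big(\sum_h\nu_h\lambda_h-\pi\Big)\otimes\pi .
\]
We bound the squared norm of each term.
\begin{itemize}
\item For the first, move the first walker directly from $h$ to $P_h$. These flows are edge-disjoint and have total energy $O(\sum\nu_h^2d_h^{-\theta-1})$.
\item For the second, \eqref{tensor} and disjointness of the $P_h$ give $o(\sum\nu_h^2d_h^{-2})$.
\item For the third, \eqref{tensor} gives $O\big(\frac{\trel}n\sum\nu_h^2d_h^{-1}\big)$, and $\trel\max_hd_h=o(n)$.
\end{itemize}
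Since $1<\theta\le2$, all three are $o(\sum\nu_h^2d_h^{-\theta})=o(1/\Sigma_H)$. Lemma \ref{kac} and \eqref{Sigma} finish this case.

\textbf{Case 2:} $1<\gamma\theta<2$.

Put $D=N^\gamma$. We claim that for each fixed $h$, in probability,
\begin{equation}\label{escape}
D^{\theta/2}\|\delta_h\otimes\mu_h-\pp\|_*\to0 .
\end{equation}
For fixed $v\ne h$, the number of common neighbours of $h$ and $v$ is a sum of independent indicators with mean at least $c_{h,v}\log N$. So it tends to infinity in probability. Each common neighbour provides a path of resistance $O(D^{1-\theta})$, and these paths are edge-disjoint. Hence $\|\delta_h-\delta_v\|_*^2=o(D^{1-\theta})$.

Take the measures of Lemma \ref{genealogy} and fix $j_0$. By \eqref{star} and convexity, $\|\mu_h-\omega_{j_0}\|_*^2=o(D^{1-\theta})$. Both measures have squared $\ell^2$ norm $O(1/D)$. So \eqref{tensor}, \eqref{square} and \eqref{star} give
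\[
\|\delta_h\otimes\mu_h-\omega_{j_0}^{\otimes2}\|_*\le\|(\delta_h-\mu_h)\otimes\mu_h\|_*+\|\mu_h^{\otimes2}-\omega_{j_0}^{\otimes2}\|_*=o(D^{-\theta/2}).
\]
Next, $2^{-j}k_j^{-\theta/2}=D^{-\theta/2}2^{-j(1-\gamma\theta/2)}$. Summing Lemma \ref{genealogy}(iii) over $j>j_0$,
\[
\E\big(\|\omega_{j_0}^{\otimes2}-\omega_\ell^{\otimes2}\|_*\one_{\mathcal A}\big)\le CD^{-\theta/2}2^{-j_0(1-\gamma\theta/2)} .
\]
Finally, \eqref{bottom} is $o(D^{-\theta/2})$ because $\gamma\theta<2$. Letting $N\to\infty$, then $j_0\to\infty$, then $\eps\to0$ proves \eqref{escape}.

By convexity, $\|\alpha_{[k]}-\pp\|_*=o(D^{-\theta/2})$ in probability for each fixed $k$. Also $\Sigma_\sC$ is of order $D^\theta$, and $\Sigma_{[k]}/\Sigma_\sC\to\sum_{h\le k}h^{-\gamma\theta}/\zeta(\gamma\theta)$. Apply Lemma \ref{kac} with $A=[k]$ and let $k\to\infty$.

\textbf{Case 3:} $\gamma\theta\ge2$.

Since $\delta_1^{\otimes2}$ is supported on $\Delta$ and $\omega_0=\lambda_1$, Lemma \ref{extremal} gives, on $\mathcal A$,
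\[
\frac{\sqrt m}n\le\|\delta_1^{\otimes2}-\lambda_1^{\otimes2}\|_*+\sum_{j=1}^\ell\|\omega_j^{\otimes2}-\omega_{j-1}^{\otimes2}\|_*+\|\omega_\ell^{\otimes2}-\pp\|_* .
\]
The first term is $O(N^{-\gamma\theta/2})=O(1/N)$ by \eqref{square} and \eqref{star}. Now $2^{-j}k_j^{-\theta/2}\le1/N$, so the sum has expectation $O(\log N/N)$ on $\mathcal A$. The last term is $O(2^r\log N/N)$ by \eqref{bottom}. As $\eps$ was arbitrary, $\sqrt m/\log N$ is tight.
\end{proof}

\subsection{Consensus}

\begin{proof}[Proof of Theorems \ref{thm_linear}, \ref{thm_hubs} and \ref{thm_law}]
The components other than $\sC$ have size $O(\log N)$, so their rates are at least $c(\log N)^{-(1-\theta)_+}$. By Lemma \ref{crude}, whp the expected time for all of them to reach consensus is $O((\log N)^{3+(1-\theta)_+})$.

\textbf{Case 1:} $\gamma<1/2$ or $\gamma\theta<2$.

By Propositions \ref{meet_linear} and \ref{meet_hubs}, $m$ is whp at least a positive power of $N$. So the small components are negligible, and Theorem \ref{thm_rel} gives $\trel\log^4n/m\to0$ in probability. Apply Proposition \ref{meanfield} along subsequences on which this convergence is almost sure. This proves Theorem \ref{thm_law} and shows that
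\[
\E(\tcons|G_N)\sim_\p2\Ent(u)\,m .
\]
Substituting the values of $m$, and using \eqref{Sigma}, gives Theorem \ref{thm_linear} and the first part of Theorem \ref{thm_hubs}.

\textbf{Case 2:} $\gamma\ge1/2$ and $\gamma\theta\ge2$.

Here $(m+\trel)/\log^2N$ is tight, so Lemma \ref{crude} gives the upper bound.

For the lower bound, Lemma \ref{paths} provides $\sqrt N$ components which are paths on $l=\lfloor a\log N\rfloor$ vertices. Their rates are bounded. Label one such path by $[l]$ and take $F(x,y)=|x-y|/l$. Then $0\le F\le1$, $\|F\|_2^2\ge cl^2$ and $\cD(F)\le C$. If $P_t^\dagger$ is the semigroup of the pair chain killed on $\Delta$, Jensen's inequality gives
\[
\p_{\pp}(T_\Delta>t)\ge l^{-2}\langle F,P^\dagger_tF\rangle\ge ce^{-Ct/l^2}.
\]
By \eqref{duality}, the path is not in consensus at time $t$ with probability at least $2u(1-u)$ times this. For $t=c'\log^3N$ with $c'$ small, that is at least $N^{-1/4}$. The components evolve independently, so whp $\p(\tcons>t\,|G_N)\ge1-e^{-N^{1/4}}$.
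\end{proof}

\appendix
\section{Appendix}

We collect three estimates on the network. The vertex $o$ is uniform on $[N]$, and uniform integrability is with respect to $N$.

\begin{lemma}\label{degrees}
(i) For $p\ge1$ we have $\E d_v^p\le C_pw_v^p$. If $\gamma p<1$ then $d_o^p$ is uniformly integrable.

Suppose now that $\gamma\ge1/2$.

(ii) There is $c_1>0$ such that $\p(|P_v|<c_1w_v)\le e^{-c_1w_v}$ for all $v\le N/2$.

(iii) In probability, $\max_{h\in H}|d_h/(\bar ww_h)-1|\to0$.

(iv) For every $A>0$ there is $M$ such that whp, for every $h\in H$, the neighbours of $h$ of weight at most $M$ have total weight at least $Aw_h$.
\end{lemma}

\begin{proof}
The degree $d_v$ is dominated by a Poisson$(\bar ww_v)$ variable, and $w_v\ge\sqrt\beta$. This gives the moment bound. Applying it with a slightly larger $p$ gives uniform integrability.

Each $z>N/2$ has $w_z\le2\sqrt\beta$. So it lies in $P_v$ with probability at least $cw_v/N$, independently over $z$, and (ii) is a Chernoff bound.

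Since $w_1/N\to0$, the probability of the edge $hz$ is $(1+o(1))w_hw_z/N$ uniformly over $w_z\le M$, for fixed $M$. Hence $\E d_h=(1+o(1))\bar ww_h$ uniformly in $h$. Likewise the total weight in (iv) has mean $(1+o(1))w_h\E(W^2\one_{W\le M})$, and $\E W^2=\infty$. Both quantities are sums of independent bounded variables with mean at least $c\log^2N$. Chernoff's bound and a union bound over $H$ give (iii) and (iv).
\end{proof}

\begin{lemma}\label{clusters}
Suppose $\gamma<1/2$. Let $\mathcal F(x)$ be the component of $x$ in the graph of edges having an end of degree above $L$. If $L$ is large enough, then $|\mathcal F(o)|$ is uniformly integrable.
\end{lemma}

\begin{proof}
Let $v_0,\dots,v_k$ be a shortest path in this graph, with $k\ge1$. At least $k/2$ of its vertices have degree above $L$. No such vertex is the end of a chord, since a chord would shorten the path. So each has at least $L-1$ neighbours off the path. Call any vertex of a path \emph{marked} if it has that many neighbours off the path.

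For a fixed sequence of distinct vertices, the marks are independent of each other and of the edges of the path. By Markov's inequality, $v$ is marked with probability at most $1\wedge(\bar ww_v/(L-1))$. Put
\[
\eps=(4\E W^2)^{-2},\qquad b_v=1+\eps^{-1}\Big(1\wedge\frac{\bar ww_v}{L-1}\Big).
\]
By dominated convergence, $\frac1N\sum_vw_v^2b_v\le2\E W^2$ for large $L$. The probability of at least $k/2$ marks is at most $\eps^{k/2}\prod_ib_{v_i}$. So the expected number of paths of length $k$ from $o$ with at least $k/2$ marks is at most
\[
\eps^{k/2}\Big(\frac1N\sum_vw_vb_v\Big)^2\Big(\frac1N\sum_vw_v^2b_v\Big)^{k-1}\le C2^{-k}.
\]
Similarly, the expected number of paths from $o$ of length at most $k_0$ which contain a vertex of weight above $M$ is at most $C_{k_0}\E(W^2\one_{W>M})$.

Thus $|\mathcal F(o)|\le Y_1+Y_2$, where $\E Y_2$ is arbitrarily small for suitable $k_0$ and $M$, and $Y_1$ is the size of the ball of radius $k_0$ around $o$ among vertices of weight at most $M$. That ball is dominated by $k_0$ generations of a Poisson$(\bar wM)$ Galton--Watson tree. So $\E Y_1^2$ is bounded in $N$, and the lemma follows.
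\end{proof}

\begin{lemma}\label{paths}
For small $a>0$, whp at least $\sqrt N$ components of $G_N$ are paths on $l=\lfloor a\log N\rfloor$ vertices.
\end{lemma}

\begin{proof}
Let $X$ count such components with all vertices in $(N/2,N]$. There are at least $\frac12(N/3)^l$ candidate paths, and each is a component with probability at least $(\beta/2N)^{l-1}e^{-2\sqrt\beta\,\bar wl}$. So $\E X\ge Nc^l\ge N^{2/3}$ for small $a$.

Two distinct candidates can both be components only if they are disjoint. In that case the joint probability exceeds the product by a factor of at most $e^{4\beta l^2/N}$. Hence $\operatorname{Var}X=o((\E X)^2)$, and Chebyshev's inequality completes the proof.
\end{proof}

\end{document}
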